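# ALMOST ALL BINARY CODES AND BINARY MATROIDS ARE DETERMINED BY THEIR WEIGHT ENUMERATOR OF GENUS FOUR

Claude

*Autonomous unpublished manuscript*

**Abstract:** Almost every binary $n$-code is determined up to equivalence by its weight enumerator of genus four, and can be recovered from it in polynomial time. This holds at every rate strictly between 0 and 1. The ordinary weight enumerator, in contrast, determines almost no $n$-code.

## 1. Introduction

A *binary $n$-code* is a subspace $X$ of $V:=GF(2)^n$, and two codes are *equivalent* if a permutation of the coordinates carries one to the other. Taking cycle spaces identifies the isomorphism classes of binary matroids on $n$ elements with the equivalence classes of $n$-codes. Let $b(n)$ be the number of classes and $G(n,2)$ the number of codes. Wild [W] proved that

(1) $\quad b(n)\sim G(n,2)/n!$.

Once the classes are counted, one wants to tell them apart. The classical invariants count words by weight. The *type* of $(x_1,\dots,x_g)\in V^g$ records, for each $u\in GF(2)^g$, the number of coordinates $i$ with $(x_1(i),\dots,x_g(i))=u$. The *weight enumerator of genus $g$* counts the $g$-tuples of codewords by type:
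$$W_g(X):=\sum_{(x_1,\dots,x_g)\in X^g}\ \prod_{i=1}^n t_{(x_1(i),\dots,x_g(i))}.$$
Thus $W_1$ is the ordinary weight enumerator and $W_2$ is the biweight enumerator of [MMS]. For fixed $g$ the number of terms is polynomial in $n$. See [NRS] for the role of $W_g$ in invariant theory and for its relation to Siegel modular forms.

Clearly $W_g(X)$ determines $X$ when $g\ge\dim X$. Small genus can fail: the codes $e_8\oplus e_8$ and $d_{16}^+$ have the same $W_2$ [NRS]. The question of how many inequivalent codes share a weight enumerator is recorded in [ES, Problem 1]. For matroids, a sequence of higher genus Tutte polynomials which together form a complete invariant is given in [MOSS]. We know of no earlier result by which weight enumerators of bounded genus determine a typical code.

Put
$$b_g(n):=\text{number of distinct polynomials } W_g(X) \text{ of } n\text{-codes } X.$$
We shall prove that

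(2) $\quad b_4(n)\sim G(n,2)/n!$.

By (1), this says that $W_4$ is a complete invariant for almost all classes.

The proof uses only the smallest nonzero coefficients of $W_4$. A random code contains a pair of words which is the only pair of its type. Relative to this pair, many further words are the only ones of their kind, and $W_4$ reveals their inner products. Two facts then have to be shown. The first is that these words satisfy no accidental quadratic equation, so that their inner products determine their coordinates. The second is that the words which can be recovered span the code.

Naming a few exceptional objects and then naming others relative to them is the idea of Babai, Erdős and Selkow [BES] for graphs. Words of low weight are also the basis of Leon's equivalence algorithm [L].

Section 2 contains four lemmas on random codes. In Section 3 we deduce the main Theorem, which refines (2). Section 4 deals with genus one and states what remains open.

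## 2. Four lemmas on random codes

Let $X$ be a uniformly random $n$-code of dimension $k$. Put $r:=n-k$ and assume that $r/n\to\rho\in(0,1)$. Implied constants may depend on $\rho$. We write *whp* for "with probability tending to 1", and call a quantity *negligible* if it is exponentially small in $n$. Words are identified with their supports, and $|x|$ is the weight of $x$.

For fixed $j$, any $j$ linearly independent words lie in $X$ with probability

(3) $\quad\displaystyle\prod_{i<j}\frac{2^k-2^i}{2^n-2^i}=2^{-rj}\,(1+O(2^{-k}))$.

Let $h$ be the binary entropy function. Define $\delta\in(0,\frac12)$ by $h(\delta)=\rho$. Define $s\in(0,\frac14)$ by requiring that the distribution $(1-3s,s,s,s)$ on $\{00,01,10,11\}$ have entropy $2\rho$. Under this distribution each bit equals 1 with probability $2s$, and the two bits are dependent because $s\ne4s^2$. Hence

(4) $\quad\rho<h(2s)\quad$ and $\quad\delta<2s<\frac12$.

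**Lemma 1:** There is a set $\mathcal A$ of types of pairs, all of the form
$$(n_{00},n_{01},n_{10},n_{11})=(1-3s,s,s,s)\,n+o(n),$$
with the following property. If $Z$ is the number of pairs in $X^2$ with type in $\mathcal A$, then $EZ\to\infty$. Whp $Z=(1+o(1))EZ$, and no two of these $Z$ pairs have the same type.

*Proof.* For a type $\sigma$ let $\lambda_\sigma$ be $2^{-2r}$ times the number of pairs in $V^2$ of that type. Take $n_{11}=\lfloor sn\rfloor$ and $n_{10}=n_{11}+i$, where $1\le i\le n^{0.6}$.

For $n_{01}=\lfloor sn\rfloor$ we have $\lambda_\sigma=2^{o(n)}$. Near this value, moving one unit from $n_{00}$ to $n_{01}$ multiplies $\lambda_\sigma$ by $(1-3s)/s+o(1)>1$. So for each $i$ we can choose $n_{01}=sn+o(n)$, different from $n_{10}$ and $n_{11}$, with $\lambda_\sigma=\Theta(n^{-1/2})$. Let $\mathcal A$ consist of these types. By (3), $EZ=\Theta(n^{0.1})$.

Consider two different pairs in $X^2$, of types $\sigma,\sigma'\in\mathcal A$. Together they span a space of dimension 4, 3 or 2.

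* *Dimension 4.* The expected number of such configurations is at most $(1+o(1))\lambda_\sigma\lambda_{\sigma'}$.
* *Dimension 3.* The two planes share a word of weight $2sn+o(n)$. Given the first pair, this happens for a fraction at most $2^{-h(2s)n+o(n)}$ of all pairs of type $\sigma'$. The probability in (3) is larger than before by a factor $O(2^r)$. By (4) the expected number is negligible.
* *Dimension 2.* The second pair is one of the five other ordered bases of the same plane. A change of basis permutes the three distinct numbers $n_{01},n_{10},n_{11}$ nontrivially, so $\sigma\ne\sigma'$.

Therefore $\mathrm{Var}\,Z\le o((EZ)^2)+6EZ$, and Chebyshev's inequality applies. The expected number of coincidences of type is $O(n^{0.6}\cdot n^{-1})=o(1)$. ∎

For the rest of this section fix a pair $(a_1,a_2)\in V^2$ with type in $\mathcal A$. Let $U$ be its span, and *condition on $U\subseteq X$*. The right hand side of (3) now applies to words which are independent modulo $U$. All estimates will be uniform in $(a_1,a_2)$.

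The four values of $(a_1(i),a_2(i))$ divide the coordinates into *cells* $E_1,\dots,E_4$, of sizes $n_1,\dots,n_4$. The *profile* of a word $x$ is $w=(w_1,\dots,w_4)$, where $w_\alpha:=|x\cap E_\alpha|$. Let $T_w$ be the set of words of $V$ with profile $w$, and put
$$\lambda_w:=2^{-r}|T_w|=2^{-r}\prod_{\alpha}\binom{n_\alpha}{w_\alpha}.$$

Put $p:=(2\delta+1)/4<\frac12$. Fix $\eta>0$ so small that $18\eta<(1-2p)\delta$, and that $\delta/2\le w_\alpha/n_\alpha\le p$ throughout the box
$$|w_\alpha-\delta n_\alpha|\le\eta n\qquad(1\le\alpha\le4).$$
In this box, raising one $w_\alpha$ by 1 multiplies $\lambda_w$ by a factor between two constants $K_0>1$ and $K_1$. At the centre $\lambda_w=2^{o(n)}$.

Let $\mathcal W$ be the set of profiles in the box with
$$n^{-0.6}\le\lambda_w\le K_1^2\,n^{-0.6}.$$
The preceding remarks give a constant $\eta'>0$ for which the following holds.

(5) Given any three coordinates of $w$, there are $O(1)$ values of the fourth with $w\in\mathcal W$. If the three given coordinates are within $\eta'n$ of their central values, there are two consecutive such values.

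Let $T$ be the union of the $T_w$ with $w\in\mathcal W$, and let $\nu$ be the uniform distribution on $T$. The words of $U$ are unions of cells, so $T\cap U=\emptyset$. From (5) we get

(6) $\quad|\mathcal W|=\Theta(n^3),\qquad\mu:=2^{-r}|T|=\Theta(n^{2.4}),\qquad\nu(T_w)=\Theta(n^{-3})\quad(w\in\mathcal W)$.

Write $\hat\nu(u):=E_\nu(-1)^{u\cdot x}$ for $u\in V$.

**Lemma 2:** There is a constant $c>0$ with the following properties. Here $x,x_1,x_2,\dots$ are independent with distribution $\nu$.

(a) For every $v\in V$ one has $P(|x+v|<\delta n/2)=O(2^{-cn})$. If $|v|\ge\delta n/2$, then $P(x+v\in T)=O(2^{-cn})$.

(b) Let $j\ge1$, $z\in U$ and $y:=x_1+\dots+x_j+z$. Then $P(|y|<\delta n/2)=O(2^{-cn})$. Unless $(j,z)=(1,0)$, also $P(y\in T)=O(2^{-cn})$. Both bounds are uniform in $j$.

(c) For every fixed $\kappa>0$ the sum $\sum_{u\ne0}|\hat\nu(u)|^{\kappa n}$ is negligible.

*Proof.* (a) Condition on the profile $w$ of $x$. The mean of $|x+v|$ is
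$$|x|+\sum_\alpha|v\cap E_\alpha|\Big(1-\frac{2w_\alpha}{n_\alpha}\Big)\ \ge\ (\delta-4\eta)n+(1-2p)|v|.$$
Apply Hoeffding's inequality for sampling without replacement [H] in each cell. It shows that a deviation of $\eta n$ from the mean has probability $O(2^{-cn})$. All words of $T$ have weight at most $(\delta+4\eta)n$. Both claims now follow from $18\eta<(1-2p)\delta$.

(b) Apply (a) to $x_j$, with $v=x_1+\dots+x_{j-1}+z$. If $j\ge2$, then by (a) we have $|v|\ge\delta n/2$ except with probability $O(2^{-cn})$. If $j=1$ and $z\neq0$, then $|v|=2sn+o(n)>\delta n/2$.

(c) Put $d(u):=\sum_\alpha\min(|u\cap E_\alpha|,|E_\alpha\setminus u|)$. Suppose that $d(u)\ge\ell$, where $\ell\ge1$ is fixed. Choose $\ell$ disjoint pairs of coordinates, each inside a cell and each with exactly one member in $u$.

If $x$ has unequal entries on some pair, exchange the entries on the first such pair. This involution preserves $\nu$ and reverses the sign $(-1)^{u\cdot x}$. So $|\hat\nu(u)|$ is at most the probability that $x$ has equal entries on all $\ell$ pairs. For large $n$ this is at most $(1-\gamma)^\ell$, where $\gamma>0$ is a constant independent of $\ell$.

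If $d(u)=0$ and $u\ne0$, then the sign depends only on the profile. It changes when $w_\alpha$ is raised by 1, for any cell $E_\alpha\subseteq u$. By (5) and (6), both signs have probability bounded away from 0. So $|\hat\nu(u)|$ is bounded away from 1 in this case too.

Now choose $\ell$ with $(1-\gamma)^{\ell\kappa}\le\frac14$. The $u$ with $d(u)\ge\ell$ contribute at most $2^n4^{-n}$ to the sum. There are only polynomially many other $u\ne0$, and each contributes a negligible amount. ∎

Put $N_w:=|X\cap T_w|$. Call a word of $X$ *solitary* if its profile $w$ has $N_w=1$. When we evaluate real polynomials or inner products at words, we regard the words as real $0,1$-vectors.

**Lemma 3:** Whp the following hold.

(a) At most $n^{1.3}$ words of $X\cap T$ have a profile $w$ with $N_w\ge3$.

(b) Let $f$ be a real multilinear polynomial of degree at most 2 whose variables belong to at most two cells. If $f$ vanishes at all solitary words, then $f=0$.

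*Proof.* For $x\in T$ let $\xi_x$ be the indicator of $x\in X$. We compare with the model in which the $\xi_x$ are independent indicators of mean $2^{-r}$. Expectation in that model is written $E^*$. We claim that for fixed $j$

(7) $\quad\displaystyle\sum_{R\subseteq T,\ |R|=j}\Big|E\prod_{x\in R}\xi_x-E^*\prod_{x\in R}\xi_x\Big|\quad$ is negligible.

By (3), the sets $R$ which are independent modulo $U$ contribute $O(\mu^j2^{-k})$.

Suppose that $R$ has rank $i<j$ modulo $U$. Then both expectations are $O(2^{-ri})$. Up to $O(1)$ choices, $R$ is determined by a maximal subfamily $(x_1,\dots,x_i)$ which is independent modulo $U$. The span of this subfamily and $U$ contains a further word of $T$. By Lemma 2(b), that happens for a negligible fraction of the tuples in $T^i$. This proves (7).

By (7), the expected number of triples in $X\cap T$ with a common profile is at most $\sum_{w\in\mathcal W}\lambda_w^3+o(1)=O(n^{1.2})$. Markov's inequality gives (a).

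As to (b), fix two cells $E_\alpha\ne E_\beta$. Let $\mathcal F$ be the space of multilinear polynomials of degree at most 2 in their variables. Its dimension $D$ is at most $n^2$.

For $f\in\mathcal F$ let $Q_f(w)$ be the mean of $f^2$ over $T_w$. A product of $i$ distinct variables from $E_\alpha$ and $j$ distinct variables from $E_\beta$ has mean
$$\binom{w_\alpha}{i}\binom{w_\beta}{j}\Big/\binom{n_\alpha}{i}\binom{n_\beta}{j}.$$
Hence $Q_f$ is a polynomial of degree at most 4 in $(w_\alpha,w_\beta)$.

Consider the square of side $2\eta'n$ centred at $(\delta n_\alpha,\delta n_\beta)$. By (5) and (6), each of its lattice points occurs as $(w_\alpha,w_\beta)$ with $\nu$-probability $\Omega(n^{-2})$. For a polynomial of degree at most 4, the maximum modulus on $[0,n]^2$ is at most a constant times the mean modulus over these lattice points. To see this, rescale by $n$, compare the mean with an integral, and use the equivalence of norms on a finite-dimensional space. Therefore

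(8) $\quad Q_f(w)=O(E_\nu f^2)$, uniformly for all $f\in\mathcal F$ and all profiles $w$.

A nonzero multilinear polynomial does not vanish on all of $\{0,1\}^n$. So (8) shows that $E_\nu(fg)$ is an inner product on $\mathcal F$. Let $\varphi=(f_1,\dots,f_D)^T$ be an orthonormal basis. Then
$$2^{-r}\sum_{x\in T}\varphi(x)\varphi(x)^T=\mu I.$$
The function $\|\varphi(x)\|^2$ does not depend on the choice of orthonormal basis. Permutations inside the cells preserve $\mathcal F$ and $\nu$, so this function is constant on each $T_w$. Its value there is $\sum_iQ_{f_i}(w)$. By (8) there is $L=O(n^2)$ with $\|\varphi(x)\|^2\le L$ for all $x$.

Now put
$$Y_w:=(2-N_w)\sum_{x\in T_w}\xi_x\,\varphi(x)\varphi(x)^T,\qquad M:=\sum_{w\in\mathcal W}Y_w,$$
where $N_w=\sum_{x\in T_w}\xi_x$. The matrix $Y_w$ is negative semidefinite unless $N_w=1$. Hence, if $f=q^T\varphi$ vanishes at all solitary words, then $q^TMq\le0$. It thus suffices to show that $M$ is whp positive definite.

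In the independent model the $Y_w$ are independent, and $N_w$ is binomial with mean $\lambda_w=o(1)$. Since $E^*(2-N_w\mid\xi_x=1)\ge1-\lambda_w$, we get
$$M_0:=E^*M\succeq\tfrac{\mu}{2}I.$$
Moreover
$$Y_w^2\preceq LN_w(2-N_w)^2\sum_{x\in T_w}\xi_x\varphi(x)\varphi(x)^T,\qquad \mathrm{tr}\,Y_w^{12}\le\big(LN_w|2-N_w|\big)^{12}.$$
It follows that $\sum_wE^*Y_w^2\preceq O(L\mu)I$ and $\sum_wE^*\mathrm{tr}\,Y_w^{12}=O(L^{12}\mu)$.

We use the matrix Rosenthal inequality [MJ, Cor. 7.4]. For independent real symmetric random matrices $Z_w$ of mean zero it gives
$$E\,\mathrm{tr}\Big(\sum_w Z_w\Big)^{12}\le K\Big(\mathrm{tr}\Big(\sum_w EZ_w^2\Big)^6+\sum_wE\,\mathrm{tr}\,Z_w^{12}\Big),$$
with an absolute constant $K$. Taking $Z_w=Y_w-E^*Y_w$ and using (6), we obtain

(9) $\quad E^*\mathrm{tr}(M-M_0)^{12}=O(DL^6\mu^6+L^{12}\mu)=O(n^{-0.4}\mu^{12})$.

Write $\mathrm{tr}(M-M_0)^{12}$ as a multilinear polynomial in the $\xi_x$. Its degree is at most 24. The coefficient of $\prod_{x\in R}\xi_x$ is a signed sum of its values at the indicator vectors of the subsets of $R$, and so is bounded by a fixed power of $n$. By (7), the bound (9) therefore also holds with $E$ in place of $E^*$.

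By Markov's inequality, whp $M-M_0$ has operator norm less than $\mu/2$. Then $M$ is positive definite. There are six pairs of cells, so (b) follows. ∎

The next lemma rests on the fact that the uniform distribution is the best one for drawing a basis. Put $\theta:=\prod_{i\ge1}(1-2^{-i})>0$.

(10) For any distribution on the nonzero vectors of $GF(2)^m$, the probability that $m$ independent samples form a basis is at most $\prod_{i<m}\frac{2^m-2^i}{2^m-1}=\theta+o(1)$.

This is known, see [A, Section 2]. It also follows at once from [AOV], where it is proved that the basis generating polynomial of a matroid is log-concave on the positive orthant. Indeed, averaging the distribution over $GL_m(2)$ then cannot decrease the probability.

**Lemma 4:** Whp the set $X\cap T$ spans $X$ modulo $U$, and still does so after any $n^{1.3}$ or fewer of its words are deleted.

*Proof.* Put $m:=k-2$ and $\mu':=\mu+n^{1.3}$. By (6) we have $(\mu')^m\sim\mu^m$. We first choose the basis and only then the code. Let $x_1,\dots,x_m$ be independent with distribution $\nu$. We claim:

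(11) Whp $x_1,\dots,x_m$ are linearly independent modulo $U$, and their span together with $U$ contains at most $\mu'$ words of $T$.

For $I\subseteq\{1,\dots,m\}$ put $x_I:=\sum_{i\in I}x_i$. Fix $\kappa\in(0,\frac14)$ with $h(2\kappa)<c/2$, where $c$ is as in Lemma 2. Call $I$ *small* if $|I|<2\kappa n$, and *large* otherwise.

There are at most $2^{cn/2}$ small sets. By Lemma 2(b), whp no nonempty small $I$ has $x_I\in U$. For the same reason, whp the only words of $T$ of the form $x_I+z$, with $I$ small and $z\in U$, are $x_1,\dots,x_m$.

Fourier inversion and Lemma 2(c) give the following.

(12) If $|I|\ge\kappa n/2$, then $x_I$ takes each value in $V$ with probability $2^{-n}$, up to a uniformly negligible relative error.

So the expected number of large $I$ with $x_I\in U$ is $O(2^{m-n})$. This proves the independence claimed in (11).

Let $N'$ be the number of pairs $(I,z)$ with $I$ large, $z\in U$ and $x_I+z\in T$. Put $\tau:=|T|/2^n$, so that $2^k\tau=\mu$. By (12), $EN'\le\mu+o(1)$. To bound the variance, consider two different pairs $(I,z)$ and $(J,z')$.

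Suppose first that $|I\triangle J|\ge\kappa n$. Then two of the three sets $I\setminus J$, $J\setminus I$, $I\cap J$ have at least $\kappa n/2$ elements. Given the sum over the third set, the sums over these two correspond bijectively to $(x_I,x_J)$. By (12), the covariance of the two events is a negligible multiple of $\tau^2$. The total over all such pairs is negligible.

Suppose next that $|I\triangle J|<\kappa n$, and put $v:=x_{I\triangle J}+z+z'$. Then $|v|\ge\delta n/2$ except with probability $O(2^{-cn})$. This follows from Lemma 2(b) if $I\neq J$, and from $z\ne z'$ if $I=J$.

Condition on the $x_i$ with $i\in I\triangle J$. Since $|I\cap J|\ge\kappa n$, the word $x_I+z$ is still nearly uniform. By Lemma 2(a), both events occur with probability at most
$$2\cdot2^{-n}\,E|T\cap(T+v)|=O(\tau2^{-cn}).$$
There are $O(2^k2^{cn/2})$ such pairs, so their total is negligible as well.

Hence $\mathrm{Var}\,N'\le\mu+o(1)$, and whp $N'\le\mu+n^{1.25}$. Adding the $m$ words $x_i$ proves (11).

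Return to the random code $X$. Put $N:=|X\cap T|$, and let $B$ be the number of $m$-tuples from $X\cap T$ which form a basis of $X/U$. The number of $k$-dimensional codes containing $U$ is the Gauss coefficient $\binom{m+r}{m}_2\sim2^{mr}/\theta$. By (11), those with $N\le\mu'$ contain $(1-o(1))|T|^m$ such tuples altogether. Thus

(13) $\quad E(B\cdot1_{N\le\mu'})=(\theta+o(1))\mu^m$.

On the other hand, (10) gives $B\le(\theta+o(1))\mu^m$ whenever $N\le\mu'$.

Let $\mathcal E$ be the event that the conclusion of the lemma fails. On $\mathcal E$ there is a set of at most $n^{1.3}$ words which meets every basis counted by $B$. If also $N\le\mu'$, then
$$B\le m\,n^{1.3}(\mu')^{m-1}=o(\mu^m).$$
Comparing with (13) we get $\theta\le\theta(1-P(\mathcal E))+o(1)$. Hence $P(\mathcal E)\to0$. ∎

## 3. The main Theorem

We can now prove (2) in a stronger form.

**Theorem:** Fix $\varepsilon>0$ and let $\varepsilon n\le k\le(1-\varepsilon)n$. All but a fraction $o(1)$ of the $k$-dimensional binary $n$-codes $X$, uniformly in $k$, have the following properties.

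(a) Every code $X'$ with $W_4(X')=W_4(X)$ is equivalent to $X$.

(b) A fixed deterministic algorithm, given the coefficients of $W_4(X)$, computes in time polynomial in $n$ a generator matrix of a code equivalent to $X$.

*Proof.* By passing to a subsequence we may assume that $r/n$ converges, as in Section 2. Call a pair in $X^2$ with type in $\mathcal A$ *good* if the conclusions of Lemmas 3 and 4 hold for it.

By these lemmas, the expected number of pairs with type in $\mathcal A$ which are not good is $o(EZ)$. By Lemma 1 and Markov's inequality, whp $X$ contains a good pair $(a_1,a_2)$ which is the only pair of its type. We show that this implies (a) and (b).

(a) Let $W_4(X')=W_4(X)$. Then $X'$ has length $n$ and dimension $k$. Looking at quadruples whose last two words are zero, we see that $X'$ too has exactly one pair of the type of $(a_1,a_2)$. After permuting the coordinates of $X'$ we may assume that this pair is $(a_1,a_2)$.

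Put $\langle x,y\rangle_\alpha:=|x\cap y\cap E_\alpha|$. Knowing the type of $(a_1,a_2,x,y)$ amounts to knowing the profiles of $x$ and $y$ and the four numbers $\langle x,y\rangle_\alpha$. Because $(a_1,a_2)$ is the only pair of its type, we obtain:

(14) For any prescribed profiles of $x$ and $y$, and any prescribed values of $\langle x,y\rangle_1,\dots,\langle x,y\rangle_4$, the codes $X$ and $X'$ contain equally many such pairs $(x,y)$.

Taking $y=0$ shows that the numbers $N_w$ are the same for both codes. So to each solitary word $x\in X$ there corresponds a unique $x'\in X'$ with the same profile. By (14), $\langle x',y'\rangle_\alpha=\langle x,y\rangle_\alpha$ for all solitary $x,y$ and all $\alpha$.

Fix a cell $E_\alpha$. Two families in $\mathbb R^{E_\alpha}$ with the same Gram matrix differ by an orthogonal map. Hence some orthogonal matrix carries the restriction of each solitary $x$ to that of $x'$. Let $v$ be a row of this matrix. Then $\sum_iv_ix(i)\in\{0,1\}$ for all solitary $x$. In other words, the multilinear polynomial
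$$2\sum_{i<j}v_iv_j\,x(i)x(j)+\sum_i(v_i^2-v_i)\,x(i)$$
vanishes at all solitary words. By Lemma 3(b) all its coefficients are zero. So the unit vector $v$ is a standard basis vector, and the matrix is a permutation matrix. After permuting the coordinates of $X'$ inside each cell, we have $x'=x$ for all solitary $x$.

Next let $N_w=2$. Write $X\cap T_w=\{x,y\}$ and $X'\cap T_w=\{x',y'\}$, and form the real matrices
$$S:=xx^T+yy^T,\qquad S':=x'x'^T+y'y'^T.$$
For every solitary word $u$ and all cells $E_\alpha,E_\beta$ we have

(15) $\quad\displaystyle\sum_{i\in E_\alpha,\ j\in E_\beta}S_{ij}\,u(i)u(j)=\langle x,u\rangle_\alpha\langle x,u\rangle_\beta+\langle y,u\rangle_\alpha\langle y,u\rangle_\beta$.

By (14), the right hand side is unchanged when $x,y$ are replaced by $x',y'$. Replacing $u(i)^2$ by $u(i)$ and applying Lemma 3(b), we get $S=S'$.

The matrix $S$ determines $\{x,y\}$. Indeed, since $x\ne y$, some diagonal entry $S_{ii}$ equals 1. Row $i$ is then one of the two words, and subtracting it from the diagonal gives the other. Thus $\{x,y\}=\{x',y'\}$.

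So $X'$ contains $U$ and all words of $X$ whose profile has $N_w\le2$. By Lemma 3(a) and Lemma 4 these span $X$. The dimensions agree, and hence $X'=X$.

(b) The algorithm tries in turn every type of pair which occurs exactly once. There are $O(n^3)$ of them. It abandons a type as soon as one of the checks below fails.

Let $\mathcal S$ be the set of profiles with $N_w=1$. For each coordinate $i$ let $g_i\in\{0,1\}^{\mathcal S}$ list the $i$-th entries of the solitary words. The $g_i$ are unknown, but for each cell we can read off from $W_4(X)$ the Gram matrix
$$\Gamma=\sum_{i\in E_\alpha}g_ig_i^T.$$
Check that $\Gamma$ has rank $n_\alpha$. Its column space $H$ then has the basis $(g_i)_{i\in E_\alpha}$.

Compute the space $\mathcal Q$ of symmetric matrices whose columns and whose diagonal all lie in $H$. It contains every $g_ig_i^T$. Check that $\dim\mathcal Q=n_\alpha$, so that these matrices span $\mathcal Q$.

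Let $\Gamma^+$ be the pseudoinverse of $\Gamma$. Then $g_i^T\Gamma^+g_j$ is 1 for $i=j$ and 0 otherwise. So the maps $Q\Gamma^+$ with $Q\in\mathcal Q$ commute on $H$, and their common eigenspaces are the lines spanned by the $g_i$. This is the usual simultaneous diagonalization, as in [LRA]. For a rational basis of $\mathcal Q$ all eigenvalues are rational, so the lines are found in polynomial time. Scaling gives the $0,1$-vectors $g_i$, up to their order inside the cell.

The solitary words are now known. Check the property in Lemma 3(b) by computing ranks. For each $w$ with $N_w=2$, solve the linear equations (15) for $S$ and extract the two words. Finally check that $U$ and the words found span a code of dimension $k$, and output a basis.

If all checks succeed, the output is correct. They do succeed for the good pair. Indeed, by Lemma 3(b) the $g_i$ of a cell, together with their pairwise entrywise products, are linearly independent. This gives the first two checks, and the third is Lemma 3(b) itself. The last follows from Lemma 3(a) and Lemma 4. ∎

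To deduce (2), recall that the number of $k$-dimensional $n$-codes lies between $2^{k(n-k)}$ and $4\cdot2^{k(n-k)}$. So almost all $n$-codes have $|k-n/2|\le\log n$. By the Theorem, $(1-o(1))G(n,2)$ codes are determined by $W_4$. Each class contains at most $n!$ codes, so
$$(1-o(1))\,G(n,2)/n!\ \le\ b_4(n)\ \le\ b(n).$$
Now (2) follows from (1).

## 4. About smaller genus

The Theorem fails badly for the ordinary weight enumerator:

(16) For almost every $n$-code $X$ there are at least $2^{n^2/25}$ pairwise inequivalent codes with weight enumerator $W_1(X)$.

To see (16), fix $k$ with $|k-n/2|\le\log n$. For $i\ge1$ let $A_i$ be the number of words of weight $i$ in a random code of dimension $k$. By the product in (3), the events that two distinct nonzero words lie in the code are negatively correlated. So $\mathrm{Var}\,A_i\le EA_i$, and whp
$$|A_i-EA_i|\le n\sqrt{EA_i}\qquad\text{for all } i.$$

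Since $h(0.1)<\frac12$, this forces $A_i=0$ unless $0.1n<i<0.9n$. For each remaining $i$ it leaves at most $2n\,2^{k/2}+1$ values. Hence almost all $n$-codes have their weight enumerator on a list of length at most $2^{(0.2+o(1))n^2}$.

The enumerators on this list which belong to fewer than $2^{n^2/25}$ classes account for at most $n!\,2^{(0.24+o(1))n^2}=o(G(n,2))$ codes. This proves (16).

So the least genus which determines almost all binary codes is 2, 3 or 4. We have not been able to decide which. The present argument needs genus four, because Lemma 3(b) requires order $n^2$ solitary words. A single distinguished word, in place of a pair, is expected to supply only order $n$ of them. The corresponding questions for the Tutte polynomial and for self-dual codes are not settled here either. Note also that part (b) of the Theorem starts from $W_4(X)$, and gives no fast way of computing $W_4(X)$ from a generator matrix.

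Finally, Lefmann, Phelps and Rödl [LPR] showed that almost all binary codes have a trivial automorphism group. For rates bounded away from 0 and 1 this is contained in the proof above. An automorphism must fix the pair $(a_1,a_2)$, hence every cell and every solitary word. By Lemma 3(b), applied to $x(i)-x(j)$, the solitary words separate the coordinates.

## References

[A] N. Alon, Erasure codes and Turán hypercube problems, arXiv:2403.16319.

[AOV] N. Anari, S. Oveis Gharan, C. Vinzant, Log-concave polynomials I: Entropy and a deterministic approximation algorithm for counting bases of matroids, Duke Math. J. 170 (2021); arXiv:1807.00929.

[BES] L. Babai, P. Erdős, S.M. Selkow, Random graph isomorphism, SIAM J. Comput. 9 (1980) 628–635.

[ES] A. Elezi, T. Shaska, Weight distributions, zeta functions and Riemann hypothesis for linear and algebraic geometry codes, arXiv:1807.05294.

[H] W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13–30.

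[L] J.S. Leon, Computing automorphism groups of error-correcting codes, IEEE Trans. Inform. Theory 28 (1982) 496–511.

[LPR] H. Lefmann, K.T. Phelps, V. Rödl, Rigid linear binary codes, J. Combin. Theory Ser. A 63 (1993) 110–128.

[LRA] S.E. Leurgans, R.T. Ross, R.B. Abel, A decomposition for three-way arrays, SIAM J. Matrix Anal. Appl. 14 (1993) 1064–1083.

[MJ] L. Mackey, M.I. Jordan, R.Y. Chen, B. Farrell, J.A. Tropp, Matrix concentration inequalities via the method of exchangeable pairs, Ann. Probab. 42 (2014) 906–945.

[MMS] F.J. MacWilliams, C.L. Mallows, N.J.A. Sloane, Generalizations of Gleason's theorem on weight enumerators of self-dual codes, IEEE Trans. Inform. Theory 18 (1972) 794–805.

[MOSS] T. Miezaki, M. Oura, T. Sakuma, H. Shinohara, A generalization of the Tutte polynomials, arXiv:1810.04878.

[NRS] G. Nebe, E.M. Rains, N.J.A. Sloane, Self-Dual Codes and Invariant Theory, Springer 2006.

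[W] M. Wild, The asymptotic number of binary codes and binary matroids, SIAM J. Discrete Math. 19 (2005) 691–699.
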